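\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb N}
\newcommand{\diam}{\operatorname{diam}_N}
\begin{document}

\begin{center}
{\bf The fixed point property does not pass to direct sums}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We construct a Banach space $X$ with the fixed point property for nonexpansive maps such that $X\oplus X$ fails this property for every absolute norm on the sum. This includes all $\ell^p$-sums, $1\le p\le\infty$. For $p<\infty$ the property is lost already when a one-dimensional summand is added to $X$.
\end{abstract}

\section*{\S1 Introduction, main results}

This article concerns the permanence problem of metric fixed point theory. A Banach space has the fixed point property (FPP) if every nonexpansive selfmap of a nonempty closed bounded convex subset has a fixed point. If $X$ and $Y$ have the FPP, does their direct sum have it?

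There is an easy case. Let $1\le p<\infty$ and let $T=(T_1,T_2)$ be a nonexpansive selfmap of a product $C\times D\subset X\oplus_pY$ of nonempty closed bounded convex sets. For $y\in D$ choose a fixed point $x(y)$ of $T_1(\cdot,y)$. Then $y\mapsto T_2(x(y),y)$ is nonexpansive, so $T$ has a fixed point (cf.\ \cite{KM}). The difficulty lies in convex sets which are not products.

The problem has been studied since Belluce, Kirk and Steiner \cite{BKS} showed that normal structure passes to finite $\ell^\infty$-sums; see also \cite{Lan}. Much of this work treats the weak FPP, in which only weakly compact convex sets are admitted. Wi\'snicki \cite{Wis} proved that a strictly monotone sum $X\oplus Y$ has the weak FPP if $X$ has it and $Y$ is, for example, finite dimensional or uniformly convex in every direction. For real reflexive summands the question is answered positively by the recent preprint \cite{OAI}, according to which all real reflexive spaces have the FPP. The first nonreflexive space with the FPP was Lin's renorming of $\ell^1$ \cite{Lin}, and certain sums of such renormings have the FPP as well \cite{DLinT}. We know of no earlier counterexample for any sum. The following theorem gives one for all of them at once. (Notation is explained in \S2.)

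\begin{theorem}\label{main}
There is a Banach space $X$, over either scalar field, such that
\begin{description}
\item{(i)} $X$ has the FPP;
\item{(ii)} for every absolute norm $\psi$ on $\mathbb R^2$ the space $X\oplus_\psi X$ fails the FPP, even for affine maps.
\end{description}
\end{theorem}

The space $X$ is $c_0$ with a norm $N$ whose particular form is needed for both assertions. Our method has a parallel in Pfitzner's work \cite{Pf} on almost isometric $\ell^1$-copies in von Neumann preduals. There an ultraproduct turns asymptotic equality in the triangle inequality into exact equality, and this controls a sequence in the much weaker measure topology. We use no theorem of \cite{Pf}, but under $N$ a similar principle holds for coordinatewise convergence (Lemma \ref{norm}(c)). It leads to the following rigidity statement, the main step towards (i).

\begin{theorem}\label{rigid}
Let $C\subset c_0$ be bounded and convex, and let $U:C\to c_0$ be nonexpansive for $N$. Let $(y_n)\subset C$ have coordinatewise limit $\xi$, and suppose that
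\[
\lim\|Uy_n-y_n\|=0,\qquad a(\xi)=\beta(y_n)=\lim\|y_n-\xi\|=1 .
\]
Let $z\in C$ with $\|z-\xi\|\le2$, and put $r=1/400$, $t_0=1/20$. Then
\[
u_{mn}=U\bigl(rz+t_0y_m+(1-r-t_0)y_n\bigr)
\]
has coordinatewise limit $\xi'=rz+(1-r)\xi$, whatever $U$ is. Moreover $\beta(u_{mn})\le1-r$ and $\lim\|u_{mn}-\xi'\|\le1-r$.
\end{theorem}

How small can the second summand be? For strictly monotone sums a line suffices, so Wi\'snicki's theorem has no analogue for the FPP.

\begin{proposition}\label{line}
Let $\psi$ be an absolute norm with $\psi(1,t)>1$ for all $t>0$. If a Banach space $Y$ contains an isomorphic copy of $c_0$, then $Y\oplus_\psi\mathbb K$ fails the FPP. In particular, for $X$ as in Theorem \ref{main}, $X\oplus_p\mathbb K$ fails the FPP for $1\le p<\infty$.
\end{proposition}

The norm is defined in \S2, and \S3 contains four lemmas. Theorem \ref{rigid} is proved in \S4 and Theorem \ref{main} in \S5. In \S6 we state what remains open and prove Proposition \ref{line}.

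\section*{\S2 Notation, definitions}

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$. A norm $\psi$ on $\mathbb R^2$ is \emph{absolute} if $\psi(s,t)=\psi(|s|,|t|)$. We normalize it by $\psi(1,0)=\psi(0,1)=1$. It is nondecreasing in $|s|$ and $|t|$, and it is the maximum norm if and only if $\psi(1,1)=1$. The sum $X\oplus_\psi Y$ carries the norm $\psi(\|x\|,\|y\|)$.

We realize $c_0$ and $\ell^\infty$ on $\NN\times\{1,2\}$, so that a vector $x=(x_i^\sigma)$ has two \emph{rows} $x^1,x^2$. Put
\[
|x|_i=\max(|x_i^1|,|x_i^2|),\qquad \|x\|=\sup_i|x|_i,\qquad a(x)=\limsup_i|x|_i .
\]
Thus $a(x)$ is the distance from $x$ to $c_0$. The projection $Q_l$ deletes the coordinates with $i\le l$.

Except in Lemma \ref{james} and \S6, limits of sequences are taken along a fixed free ultrafilter on $\NN$. For double sequences $\lim$ means $\lim_m\lim_n$, which is again a limit along an ultrafilter. A \emph{family} is a bounded sequence or double sequence in $\ell^\infty$, and its \emph{limit} is the coordinatewise one. For a family $(x_\alpha)$ with limit $x$ let
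\[
\beta(x_\alpha)=\inf_l\lim_\alpha\|Q_lx_\alpha\| .
\]
This is a seminorm on families and equals $a$ on constant ones. Splitting the coordinates at a large $l$ gives
\begin{equation}\label{split}
a(x)\le\beta(x_\alpha),\qquad \lim\|x_\alpha\|=\max\bigl(\|x\|,\beta(x_\alpha)\bigr).
\end{equation}

Consider the following seminorms on $\ell^\infty$:
\begin{align}
&|\lambda x_k^1+\mu x_l^2| &&(k,l\in\NN),\label{q1}\\
&|\lambda x_k^\sigma+\mu x_l^\sigma|+k\bigl(|\lambda x_k^{3-\sigma}|+|\mu x_l^{3-\sigma}|\bigr)&&(k<l,\ \sigma=1,2).\label{q2}
\end{align}
Here $\lambda,\mu\in\mathbb K$ have rational real and imaginary parts, and $(k+1)(|\lambda|+|\mu|)\le1$. Let $(q_j)_{j\ge3}$ list each of these seminorms infinitely often. Note that $q_j\le\|\cdot\|$. For $h\ge0$, $v\in\ell^\infty$, $i\ge1$ and $j\ge3$ define
\begin{align*}
\gamma(h,v)&=\sup_j\Bigl[\Bigl(1-\frac1{j!^2}\Bigr)h+\frac{q_j(v)}{j!}\Bigr]
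 =h+\sup_j\Bigl(\frac{q_j(v)}{j!}-\frac h{j!^2}\Bigr)_+,\\
p_{ij}(v)&=4\Bigl[\Bigl(1-\frac1{j!^2}\Bigr)|v|_i+\frac{q_j(v)}{j!}\Bigr],\\
\nu(h,v)&=h+\sum_{i\text{ even},\ j}2^{-i-j}\bigl(p_{ij}(v)-h\bigr)_+
 +\sup_{i\text{ odd},\ j}2^{-i-j}\bigl(p_{ij}(v)-h\bigr)_+ .
\end{align*}
Finally put
\[
G(v)=\gamma(\|v\|,v),\qquad N(v)=\nu(\|v\|,v),\qquad X=(c_0,N).
\]
As with Lin's norm \cite{Lin}, a small change in the first coordinates does not affect the $N$-norm of a vector supported far out.

Let $T$ be a selfmap of a bounded set $C\subset c_0$. A triple $(\xi,b,d)\in\ell^\infty\times\mathbb R^2$ with $b\le d$ is \emph{admissible} if some sequence $(y_n)\subset C$ with limit $\xi$ satisfies
\[
\lim N(Ty_n-y_n)=0,\qquad\beta(y_n)\le b,\qquad\lim\|y_n-\xi\|\le d .
\]
In this case $a(\xi)\le b$.

We use Ekeland's principle \cite{Ek} in the following form. If $F\ge0$ is continuous on a nonempty complete metric space $(\mathcal A,\Delta)$, then some $P\in\mathcal A$ satisfies $F(P)-F(P')\le\Delta(P,P')$ for all $P'\in\mathcal A$.

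\section*{\S3 Some auxiliary results}

\begin{lemma}\label{norm}
The functions $\gamma$ and $\nu$ are sublinear in $(h,v)$ and nondecreasing in $h$. Both $G$ and $N$ are norms, with $\|v\|\le G(v)\le2\|v\|$ and $\|v\|\le N(v)\le3\|v\|$. Let $(v_\alpha)$ be a family with limit $v$, and let $h_0=\lim\|v_\alpha\|$.
\begin{description}
\item{(a)} $\lim G(v_\alpha)=\gamma(h_0,v)\ge G(v)$ and $\lim N(v_\alpha)=\nu(h_0,v)\ge N(v)$.
\item{(b)} If $h_0\le h$ and $4G(v)\le h$, then $\lim N(v_\alpha)\le h$.
\item{(c)} If $\lim N(v_\alpha)\le h\le h_0$, then $4G(v)\le h$.
\end{description}
\end{lemma}

\begin{proof}
Sublinearity, and the monotonicity of $\gamma$, are clear from the formulas. The function $\nu$ increases with $h$ because $\sum_{i,j}2^{-i-j}=1/4$. It follows that $G$ and $N$ are norms. The bounds come from $q_j\le\|\cdot\|$ and $p_{ij}\le8\|\cdot\|$.

On bounded sets the sums and suprema are uniform limits of finite ones, and each term involves finitely many coordinates. Together with $\|v\|\le h_0$ this proves (a).

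Since $\sup_{i,j}p_{ij}=4G$, we have $\nu(h,v)\ge h$, with equality if and only if $4G(v)\le h$. Now (b) and (c) follow from (a).
\end{proof}

\begin{lemma}\label{scalar}
(a) If $\gamma(h,w)\le h$ for some $h$, then $w=0$.\\
(b) If $\gamma(h,w)\le\gamma(h,v)$ for all large $h$, then $w=\kappa v$ for a scalar $\kappa$ with $|\kappa|\le1$.
\end{lemma}

\begin{proof}
(a) We have $q_j(w)\le h/j!$ for all $j$, and every seminorm occurs infinitely often. Hence all of them vanish at $w$.

(b) Suppose that $q(v)<c<q(w)$ for one of the seminorms $q$. Take $j$ large with $q_j=q$, and let $h=c\,j!$. Then
\[
\gamma(h,w)-h\ge(q(w)-c)/j! .
\]
In the second formula for $\gamma(h,v)$, the terms of index at most $j$ vanish as soon as $cj\ge\|v\|$. Hence $\gamma(h,v)-h\le\|v\|/(j+1)!$, a contradiction for large $j$.

So $q(w)\le q(v)$ for all seminorms \eqref{q1} and \eqref{q2}. By density and homogeneity this holds for arbitrary $\lambda,\mu\in\mathbb K$. By \eqref{q1}, $|w_i^\sigma|\le|v_i^\sigma|$ for all $i,\sigma$, so it remains to see that $w/v$ is constant on the support of $v$. Choosing $\lambda,\mu$ so that \eqref{q1} vanishes at $v$ shows that $w/v$ agrees at any two points of the support which lie in different rows. This suffices if both rows of $v$ are nonzero. If one row vanishes, use \eqref{q2} in the same way.
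\end{proof}

The next lemma is a diagonal argument.

\begin{lemma}\label{diag}
Let $T$ be a selfmap of a bounded set $C\subset c_0$. For each $k$ let $(u_\alpha^k)_\alpha$ be a family in $C$ with limit $\zeta_k$. Let $\eta\in\ell^\infty$ and $a(\eta)+\delta\le b\le c+\delta$, and suppose that
\begin{gather*}
\lim_k\lim_\alpha N(Tu_\alpha^k-u_\alpha^k)=0,\qquad\lim_k\|\zeta_k-\eta\|\le\delta,\\
\lim_k\beta(u_\alpha^k)\le b,\qquad\lim_k\lim_\alpha\|u_\alpha^k-\eta\|\le c .
\end{gather*}
Then $\zeta=\lim_k\zeta_k$ satisfies $\|\zeta-\eta\|\le\delta$, and $(\zeta,b,c+\delta)$ is admissible. In particular, the admissible triples form a norm closed set.
\end{lemma}

\begin{proof}
For each $k$ choose $y_k=u_\alpha^k$ such that $N(Ty_k-y_k)$ and $\|y_k-\eta\|$ are within $1/k$ of their limits in $\alpha$, and
\[
|y_k-\zeta_k|_i\le\tfrac1k\quad(i\le k),\qquad
|y_k|_i\le\max\bigl(|\zeta_k|_i,\beta(u_\alpha^k)\bigr)+\tfrac1k\quad(i\in\NN).
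\]
Each requirement holds on a set belonging to the ultrafilter. Then $(y_k)$ has limit $\zeta$ and $\lim\|y_k-\zeta\|\le c+\delta$. Also $\lim_k\|Q_ly_k\|\le\max(\|Q_l\eta\|+\delta,b)$, whence $\beta(y_k)\le b$. For the last assertion take $\delta=0$.
\end{proof}

Finally we correct one of James' almost isometric copies \cite{Jam} by a norm null sequence.

\begin{lemma}\label{james}
If $Y$ contains an isomorphic copy of $c_0$, there are $u_n\in Y$ and $\eps_k\downarrow0$ such that, for all scalar null sequences $t$ and all $k$,
\[
\Bigl\|\sum_{n\ge k}t_nu_n\Bigr\|\le(1+\eps_k)\|t\|_\infty,\qquad
\Bigl\|\sum_{n\ge1}t_nu_n\Bigr\|\ge|t_k|-2^{-k}\|t\|_\infty .
\]
\end{lemma}

\begin{proof}
We may assume that $Y$ has a basis $(x_n)$ equivalent to the usual basis of $c_0$. The numbers $\sup\{\|\sum_{n\ge k}t_nx_n\|:\|t\|_\infty\le1\}$ decrease to some $K>0$. Choose successive blocks with coefficients bounded by $1$ and norms tending to $K$, and divide them by $K$. The resulting vectors $e_n$ satisfy the first inequality, and $\|e_n\|\to1$.

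Let $f_n$ be norm one functionals with $f_n(e_n)=\|e_n\|$. After passing to a subsequence, $f_n\to f$ weak$^*$. Put $u_n=e_n-f(e_n)y$, where $f(y)=1$, or $u_n=e_n$ if $f=0$. Since $\sum|f(e_n)|<\infty$, the first inequality persists with new $\eps_k$.

Now $f_n(u_n)\to1$, and $f_n(u_m)\to0$ when one index is fixed and the other tends to infinity. Along a further subsequence, therefore, $|f_n(u_m)-\delta_{mn}|\le4^{-\max(m,n)}$. Then $\sum_m|f_k(u_m)-\delta_{mk}|\le2^{-k}$, and applying $f_k$ gives the second inequality.
\end{proof}

\section*{\S4 Proof of Theorem \ref{rigid}}

By Lemma \ref{norm}(a), $\lim N(\xi-y_n)=\lim G(\xi-y_n)=1$.

\medskip\noindent
\emph{Step 1: an extension of $U$.}
Let $\Gamma$ be the convex hull of $C\cup\{\xi\}$. Each $\zeta\in\Gamma$ has a unique representation $\zeta=w+\lambda\xi$ with $w\in c_0$, and here $\lambda=a(\zeta)\in[0,1]$. Put $\zeta^{(n)}=w+\lambda y_n\in C$. Since $\beta(y_n)=a(\xi)$, \eqref{split} gives
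\begin{equation}\label{iso}
\lim_n\|\zeta^{(n)}-\zeta'^{(n)}\|=\|\zeta-\zeta'\|\qquad(\zeta,\zeta'\in\Gamma).
\end{equation}
By Lemma \ref{norm}(a) the same holds for $N$. Hence $S\zeta=\lim_nU\zeta^{(n)}$ defines an $N$-nonexpansive map $S:\Gamma\to\ell^\infty$. It extends $U$, and $S\xi=\xi$.

As $S\zeta^{(n)}\in c_0$, we have $a(S\zeta)\le\lim N(\zeta-\zeta^{(n)})=a(\zeta)$. On the other hand $a(S\zeta)\ge1-\|S\zeta-\xi\|\ge1-N(\zeta-\xi)$. Therefore
\begin{equation}\label{lower}
\|S\zeta-S\zeta'\|\ge1-N(\zeta-\xi)-a(\zeta')\qquad(\zeta,\zeta'\in\Gamma).
\end{equation}

\medskip\noindent
\emph{Step 2: $S$ is $G$-nonexpansive on $\Gamma_0=\{\zeta\in\Gamma:\|\zeta-\xi\|\le1/8\}$.}
Let $\zeta=w+\lambda\xi\in\Gamma_0$. The sequence
\[
\xi-\zeta^{(m)}=(1-\lambda)\xi+\lambda(\xi-y_m)-w
\]
has $\beta\le1$, and its limit satisfies $4G(\xi-\zeta)\le1$. By \eqref{split} and Lemma \ref{norm}(b), $\lim_mN(\xi-\zeta^{(m)})\le1$.

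Fix $0<\eps<1$. For $0\le t\le\eps$ put
\[
x_{mn}(\zeta,t)=(1-\eps)\zeta^{(m)}+(\eps-t)y_n+t\xi\in\Gamma,\qquad
A(\zeta,t)=\lim Sx_{mn}(\zeta,t).
\]
The triangle inequality gives $\lim N(\xi-x_{mn}(\zeta,t))\le1-t$. For $\zeta'\in\Gamma_0$ we have $x_{mn}(\zeta',0)\in C$, so by \eqref{lower}
\begin{equation}\label{exact}
\lim\|Sx_{mn}(\zeta,t)-Sx_{mn}(\zeta',0)\|\ge t .
\end{equation}
Suppose now that $t=4G(\zeta-\zeta')\le\eps$. The difference
\[
x_{mn}(\zeta,t)-x_{mn}(\zeta',0)=(1-\eps)(\zeta^{(m)}-\zeta'^{(m)})+t(\xi-y_n)
\]
has limit $(1-\eps)(\zeta-\zeta')$. By \eqref{split}, applied in $n$, and by \eqref{iso}, its supremum norm tends to $\max((1-\eps)\|\zeta-\zeta'\|,t)=t$. By Lemma \ref{norm}(b) its $N$-norm tends to $t$ as well. Hence the $N$-norms of the differences in \eqref{exact} have limit at most $t$, and Lemma \ref{norm}(c) yields
\[
G\bigl(A(\zeta,t)-A(\zeta',0)\bigr)\le t/4=G(\zeta-\zeta').
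\]

Take for $\zeta$ the midpoint of $\zeta',\zeta''\in\Gamma_0$. The last inequality applies to $\zeta'$ and to $\zeta''$ with the same $t$. Thus
\[
G\bigl(A(\zeta',0)-A(\zeta'',0)\bigr)\le G(\zeta'-\zeta'')
\]
whenever $G(\zeta'-\zeta'')\le\eps/2$. Subdividing segments removes this restriction. Finally $N(A(\zeta,0)-S\zeta)\le\eps\diam C$, and we let $\eps\to0$.

\medskip\noindent
\emph{Step 3: the limit of $(u_{mn})$ lies on a line.}
Put $v=z-\xi$. For $0\le s\le t$ we have
\begin{equation}\label{st}
\lim_m\|sv+t(y_m-\xi)\|=s+t .
\end{equation}
Indeed, each of these vectors has distance $s+t$ from $c_0$, while $\beta\le s+t$ and $\|sv\|\le2s\le s+t$.

For $(s,t)$ in the rectangle $R=[0,r]\times[t_0,2t_0]$ let
\[
\zeta_m(s,t)=\xi+sv+t(y_m-\xi)\in\Gamma,\qquad B(s,t)=\lim_mS\zeta_m(s,t).
\]
Then $a(\zeta_m(s,t))=1-s-t$. Since $4G(sv)\le16r\le t$, Lemma \ref{norm}(b) gives
\[
\lim N(\zeta_m(s,t)-\xi)\le s+t<1/8 .
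\]
In particular $\zeta_m(s,t)\in\Gamma_0$ for all $m$ in a set of the ultrafilter.

Let $(s,t)$ and $(s+\rho,t+\tau)$ belong to $R$, where $0\le\rho\le\tau$. By \eqref{lower},
\[
\lim\|S\zeta_m(s,t)-S\zeta_m(s+\rho,t+\tau)\|\ge\rho+\tau .
\]
Step 2, Lemma \ref{norm}(a), the monotonicity of $\gamma$ and \eqref{st} now give
\begin{equation}\label{gam}
\gamma\bigl(\rho+\tau,\,B(s+\rho,t+\tau)-B(s,t)\bigr)\le\gamma(\rho+\tau,\rho v).
\end{equation}
For $\rho=0$, Lemma \ref{scalar}(a) shows that $B(s,t)=B(s)$ does not depend on $t$. Comparing $\xi$ with $\zeta_m(0,t)$ in the same way gives $\gamma(t,B(0)-\xi)\le t$, so $B(0)=\xi$.

Let $h\ge2r$. Choose $n$ so large that $\tau=(h-r)/n\le t_0$, and put $\rho=r/n$. Add the inequalities \eqref{gam} for $t=t_0$ and $s=0,\rho,\dots,(n-1)\rho$. By sublinearity,
\[
\gamma(h,B(r)-\xi)\le\gamma(h,rv).
\]
By Lemma \ref{scalar}(b), $B(r)=\xi+\kappa rv$ with $|\kappa|\le1$. By the definition of $S$, $B(r)=B(r,t_0)=\lim u_{mn}$.

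\medskip\noindent
\emph{Step 4: conclusion.}
By \eqref{iso}, in its version for $N$, we have $\lim_k\lim_mN(y_m-y_k)=\lim_kN(\xi-y_k)=1$. Also
\[
\|u_{mn}-u_{kl}\|\le t_0N(y_m-y_k)+(1-r-t_0)N(y_n-y_l).
\]
Take the limit first in $(m,n)$, using \eqref{split} and $u_{kl}\in c_0$, and then in $(k,l)$. This gives
\[
\max\Bigl(\lim_k\lim_l\|B(r)-u_{kl}\|,\ \beta(u_{mn})\Bigr)\le1-r .
\]
In particular $|1-\kappa r|=a(B(r))\le1-r$. As $|\kappa|\le1$, this forces $\kappa=1$, that is, $B(r)=\xi'$. \qed

\section*{\S5 Proof of Theorem \ref{main}}

(i) Let $C\subset X$ be nonempty, closed, bounded and convex, and let $T:C\to C$ be nonexpansive. For $x\in C$ let $U_kx\in C$ be the unique solution of $u=\frac1kx+(1-\frac1k)Tu$. The equation shows that $U_k$ is nonexpansive and that
\[
N(TU_kx-U_kx)\le\tfrac1k\diam C,\qquad N(U_kx-x)\le(k-1)N(Tx-x).
\]
So the set $\mathcal A$ of admissible triples is nonempty. By Lemma \ref{diag} it is complete for the metric
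\[
\Delta=\max\bigl(\|\xi-\xi'\|,\tfrac14|b-b'|,\tfrac14|d-d'|\bigr).
\]
Ekeland's principle gives $(\xi,b,d)\in\mathcal A$ such that
\begin{equation}\label{ek}
(b+2d)-(b'+2d')\le\Delta\qquad\text{for all }(\xi',b',d')\in\mathcal A .
\end{equation}
Let $(y_n)$ be a sequence which makes $(\xi,b,d)$ admissible, and put $a=a(\xi)$. It suffices to show that $d=0$, for then $\xi\in C$ and $T\xi=\xi$. Suppose that $d>0$.

By \eqref{ek} neither $b$ nor $d$ can be lowered, so $b=\beta(y_n)$ and $d=\max(b,\lim\|y_n-\xi\|)$. By \eqref{split} and Lemma \ref{norm}(a),
\[
\lim\|y_n-y_m\|=\lim N(y_n-y_m)=d .
\]

We consider points metrically between $y_m$ and $y_n$, as in the arguments of Maurey \cite{Mau} and Borwein and Sims \cite{BS}. Fix $0<\theta<1$ and $k$. Let $u_{mn}=U_k(\theta y_m+(1-\theta)y_n)$, with limit $\zeta_k$. Since $\lim N(U_ky_n-y_n)=0$,
\[
\lim N(u_{mn}-y_n)\le\theta d,\qquad\lim N(u_{mn}-y_m)\le(1-\theta)d .
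\]
The two bounds add up to $\lim\|y_n-y_m\|$. So the triangle inequality for the supremum norm is an equality in the limit, and the supremum norms of these differences tend to $\theta d$ and $(1-\theta)d$. Lemma \ref{norm}(c) gives
\begin{equation}\label{move}
\|\zeta_k-\xi\|\le\tfrac14\min(\theta,1-\theta)\,d .
\end{equation}

Choose $l(m)\ge m$ with $\|Q_{l(m)}y_m\|\le1/m$. Compare $u_{mn}$ with $y_n$ on the coordinates $i\le l(m)$, and with $y_m$ on the others. Up to errors which tend to $0$ uniformly in $i$, we get $|u_{mn}-\xi|_i\le\theta d$ for $i\le l(m)$, and $|u_{mn}|_i\le(1-\theta)d$ for $i>l(m)$. Hence
\begin{equation}\label{zones}
\begin{split}
\beta(u_{mn})&\le\max\bigl(a+\theta d,\,(1-\theta)d\bigr),\\
\lim\|u_{mn}-\xi\|&\le\max\bigl(\theta d,\,a+(1-\theta)d\bigr).
\end{split}
\end{equation}
We also have
\begin{equation}\label{crude}
\beta(u_{mn})\le b+(1-\theta)d,\qquad\lim\|u_{mn}-\xi\|\le d .
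\end{equation}
The first bound follows by comparison with $y_m$. The second follows from
\[
\|u_{mn}-\xi\|\le\lim_pN(u_{mn}-U_ky_p)\le\lim_p\bigl[\theta N(y_m-y_p)+(1-\theta)N(y_n-y_p)\bigr].
\]
None of these bounds depends on $k$. Recall that $a\le b\le d$.

\emph{Case 1: $b<d$.} Take $\theta=1-\tau$ with $\tau>0$ small. By \eqref{move}--\eqref{crude}, Lemma \ref{diag} applies with $\eta=\xi$, $\delta=\tau d/4$ and $c=(1-\tau)d$. It gives an admissible triple
\[
\bigl(\xi',\ b+\tau d,\ d-\tfrac34\tau d\bigr)
\]
with $\Delta\le\tau d/4$. The left side of \eqref{ek} is $\tau d/2$, a contradiction.

\emph{Case 2: $a<b=d$.} Take $\theta=\tau$ small. Now Lemma \ref{diag}, with $\eta=\xi$, $\delta=\tau d/4$ and $c=d$, gives an admissible triple
\[
\bigl(\xi',\ b-\tau d,\ d+\tfrac14\tau d\bigr)
\]
with $\Delta\le\tau d/4$. Again the left side of \eqref{ek} is $\tau d/2$.

\emph{Case 3: $a=b=d$.} Since $\|y_n-\xi\|\ge a$, also $\lim\|y_n-\xi\|=d$. After rescaling $C$ and $T$ we may assume $d=1$. Choose $z$ among the $y_n$ with $\|z-\xi\|\le2$, and apply Theorem \ref{rigid} to each $U_k$. The limit $\xi'=rz+(1-r)\xi$ does not depend on $k$, and $a(\xi')=1-r$. Lemma \ref{diag}, with $\eta=\xi'$ and $\delta=0$, shows that $(\xi',1-r,1-r)$ is admissible. Here $\Delta\le2r$, whereas the left side of \eqref{ek} is $3r$. This last contradiction proves (i).

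\medskip\noindent
(ii) Let $E\subset\NN$ be infinite. Call a function on $c_0(E)$ \emph{monotone} if it does not increase when the coordinates are multiplied by numbers in $[0,1]$. For every monotone equivalent norm, the familiar affine map
\[
(x_i)\longmapsto\bigl((1-2^{-i})x_i+2^{-i}\bigr)
\]
is a nonexpansive selfmap of $\{x\in c_0(E):0\le x_i\le1\}$ without a fixed point.

Let $J_\sigma:c_0(E)\to X$ place a vector in row $\sigma$, and put $N_\sigma=N\circ J_\sigma$. The map $x\mapsto(J_1x,J_2x)$ embeds $c_0(E)$, normed by $\psi(N_1,N_2)$, isometrically into $X\oplus_\psi X$. So it suffices to choose $E$ such that this norm is monotone.

For $i\notin E$ we have $p_{ij}(J_\sigma x)\le\frac46\|x\|$, so these terms do not contribute to $N_\sigma$. Let $i\in E$. If $q_j$ has the form \eqref{q1}, or the form \eqref{q2} with $k\notin E$, then $p_{ij}\circ J_1$ and $p_{ij}\circ J_2$ are monotone. Otherwise $k\in E$, and the two seminorms are, in some order,
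\begin{equation}\label{pair}
u+|A+B|\qquad\text{and}\qquad u+k(|A|+|B|).
\end{equation}
Here $u$ is a fixed positive multiple of $|x_i|$, and $A,B$ are fixed multiples of $x_k,x_l$.

Suppose first that $\psi$ is the maximum norm, and let $E$ be the set of odd numbers. Then $\max(N_1(x),N_2(x))$ is the supremum of $\|x\|$ and of the expressions
\[
(1-2^{-i-j})\|x\|+2^{-i-j}\max_\sigma p_{ij}(J_\sigma x)\qquad(i\in E,\ j\ge3).
\]
These are monotone, because the second seminorm in \eqref{pair} dominates the first.

Otherwise $\psi(1,1)=(1+\omega)^2$ with $\omega>0$. Let $E$ consist of the even numbers $\ge k_0$, where $k_0\ge1/\omega$ is so large that $N_\sigma\le(1+\omega)\|\cdot\|$ on $c_0(E)$. We claim that $\alpha_1N_1+\alpha_2N_2$ is monotone for all $\alpha_1,\alpha_2\in[\omega,1]$. With sums over $i\in E$ and $j\ge3$,
\[
N_\sigma(x)=\Bigl(1-\sum2^{-i-j}\Bigr)\|x\|+\sum2^{-i-j}\max\bigl(\|x\|,p_{ij}(J_\sigma x)\bigr).
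\]
So it is enough to consider
\[
\Phi=\alpha\max\bigl(h,u+|A+B|\bigr)+\alpha'\max\bigl(h,u+k(|A|+|B|)\bigr),
\]
where $\alpha,\alpha'\in[\omega,1]$ and $k\ge k_0$. This expression is nondecreasing in $h$ and $u$. Replace $A$ by $\theta A$, with $0\le\theta\le1$. The second maximum does not increase. If the first one increases, it does so by at most $(1-\theta)|A|$, and then $u+|\theta A+B|>h$. In that case the second maximum decreases by exactly $k(1-\theta)|A|$. Since $\alpha'k\ge1\ge\alpha$, $\Phi$ does not increase. The same argument applies to $B$, and the claim follows.

Finally let $\|x\|=1$. Choose $(\alpha_1,\alpha_2)\in[0,1]^2$ in the dual unit ball of $\psi$ which norms $(N_1(x),N_2(x))$. Then
\[
(\alpha_1+\alpha_2)(1+\omega)\ge\psi(N_1(x),N_2(x))\ge(1+\omega)^2,
\]
so $\alpha_1,\alpha_2\ge\omega$. Thus $\psi(N_1,N_2)$ is a supremum of monotone norms and is itself monotone. \qed

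\medskip\noindent
Remarks:\\
1. The norms $N_1$ and $N_2$ have the FPP, because they come from subspaces of $X$. Hence neither the sum nor the maximum of two equivalent norms with the FPP need have the FPP.\\
2. Multiplying the weights $2^{-i-j}$ by a small constant does not affect the proofs. So $X$ can be taken arbitrarily close to $c_0$ in the Banach--Mazur distance.

\section*{\S6 One-dimensional summands, proof of Proposition \ref{line}}

Two questions are not settled here. Firstly, does $Y\oplus_\infty\mathbb K$ have the FPP whenever $Y$ has it? Secondly, does the weak FPP pass to finite direct sums? Our convex sets are not weakly compact, and this cannot be avoided within the isomorphs of $c_0$, all of which have the weak FPP by \cite{weak}.

An asymptotically isometric copy of $c_0$ destroys the FPP \cite{DLT}, but a space isomorphic to $c_0$ need not contain such a copy \cite{DJLT}. The following proof needs only the almost isometric copy of Lemma \ref{james}. The extra coordinate makes certain paths longer than $1$, and this gain pays for the errors $\eps_k$.

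\begin{proof}[Proof of Proposition \ref{line}]
Take $u_n$ and $\eps_k$ from Lemma \ref{james}. For real null sequences $x$ put
\[
Lx=\sum x_nu_n,\qquad |x|_\psi=\psi\Bigl(\|Lx\|,\sum2^{-n}x_n\Bigr).
\]
This is an equivalent norm on real $c_0(\NN)$, for which that space embeds isometrically into $Y\oplus_\psi\mathbb K$. Let
\[
C=\{x\in c_0(\NN):0\le x_n\le1\},\qquad\lambda(x)=\sum2^{-n}(1-x_n).
\]
The affine function $\lambda$ is strictly positive on $C$. By the hypothesis on $\psi$ we can choose $\delta_n\downarrow0$ with
\[
\delta_n\ge2^{1-n},\qquad\psi(1,\delta_n/2)\ge1+\eps_n+2^{1-n}.
\]
Then
\begin{equation}\label{tail}
|x|_\psi\le\psi(1,\delta_k/2)\,\|x\|_\infty\qquad\text{if }x_n=0\text{ for all }n<k .
\end{equation}

Give a polygonal path in $C$ the cost $\int ds/\psi(1,\lambda)$, where $ds$ is arc length for $|\cdot|_\psi$. Let $D_n(x)$ be the infimum of the costs of paths from $x$ to the nonempty set $\{y\in C:\lambda(y)\le\delta_n\}$. Define
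\[
(Tx)_n=(1-D_n(x))_+ .
\]

\emph{$T$ maps $C$ into $C$.} Consider a path from $x$ to a point $y$ with $\lambda(y)\le\delta_n$. Let $x^*$ be a point of the path at which $\lambda$ is maximal. The length of the path is at least
\[
|x^*-x|_\psi+|y-x^*|_\psi\ge\psi\bigl(\|L(y-x)\|,\ \lambda(x^*)-\lambda(y)\bigr).
\]
For every $m$ we have $y_m\ge1-2^m\delta_n$, and hence $\|L(y-x)\|\ge1-2^m\delta_n-x_m-2^{-m}$. The length is therefore at least $\psi(1,\lambda(x^*))-e$, where
\[
e=(2^m+1)\delta_n+x_m+2^{-m}.
\]
So the cost is at least $1-e$, and $0\le(Tx)_n\le\min(1,e)$. Letting first $n$ and then $m$ tend to infinity gives $Tx\in C$.

\emph{$T$ is nonexpansive.} Every segment in $C$ splits into finitely many segments $[x,x']$ on each of which $\mu\le\lambda\le2\mu$ for some $\mu>0$. For such a segment let $k$ be the least index with $\delta_k<2\mu$. Then $(Tx)_n=(Tx')_n=1$ for $n<k$, and for all $n$
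\[
|(Tx)_n-(Tx')_n|\le\frac{|x-x'|_\psi}{\psi(1,\mu)}\le\frac{|x-x'|_\psi}{\psi(1,\delta_k/2)} .
\]
By \eqref{tail}, $|Tx-Tx'|_\psi\le|x-x'|_\psi$.

\emph{$T$ has no fixed point.} Given $x\in C$, let $k$ be the least index with $\delta_k<\lambda(x)$. Then $(Tx)_n=1$ for $n<k$, so $\lambda(Tx)\le2^{1-k}\le\delta_k<\lambda(x)$.
\end{proof}

\end{document}
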